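\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\newcommand*{\R}{\mathbf R}
\DeclareMathOperator{\MV}{MV}

\begin{document}

\title{The middle of the Alexander polynomial of an alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every difference of consecutive coefficients in the first half of the Alexander polynomial of an alternating link is a sum of middle differences of explicit alternating links. The unimodality predicted by Fox is therefore equivalent to a single inequality, namely that the middle coefficient is never smaller than its neighbor. The bound of Hirasawa and Murasugi follows if this inequality is strict in signature zero.

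Using mixed volumes, we also prove the middle inequality, and Fox's conjecture in full, for alternating diagrams that have two long twist regions in a common layer. The Murasugi sums that build the diagram may have any number and length. The general conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Juh\'asz, K\'alm\'an and Rasmussen \cite{jkr} identified the leading coefficient of the Alexander polynomial of a special alternating link with the number of lattice points in a polytope of hypertrees. Convexity of this kind has since become the main tool in the study of Fox's conjecture, which concerns all the coefficients. This paper is about that conjecture for alternating links that need not be special.

Let $D$ be a connected alternating diagram of an oriented link $L$, with $n$ crossings and $s$ Seifert circles, and put $d=d(D)=n-s+1$. By Crowell \cite{crowell} and Murasugi \cite{mur58}, the polynomial $\Delta_L(-t)$ agrees up to a unit with
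\[A_D(t)=a_0+a_1t+\cdots+a_dt^d,\qquad a_k=a_{d-k}>0.\]
Write $g_k(D)=a_k-a_{k-1}$, where $a_k=0$ outside $0\le k\le d$. We call $D$ \emph{unimodal} if $g_k\ge0$ for $1\le k\le d/2$. We call it \emph{trapezoidal} if, in addition, $g_k=0$ implies $g_{k+1}=0$ within that range.

\begin{conjecture*}[Fox \cite{fox}]
Every connected alternating diagram is trapezoidal.
\end{conjecture*}

Hirasawa and Murasugi \cite{hm} predict, furthermore, that the constant part of the sequence is no longer than the signature $\sigma$ allows. Their bound follows if $g_k>0$ for $1\le k\le(d-|\sigma|)/2$.

When $d>0$ is even, we call
\[m(D)=a_{d/2}-a_{d/2-1}\]
the \emph{middle difference}. For a knot $K$ it is the rank of $\widehat{HFK}(K,0)$ minus the rank of $\widehat{HFK}(K,1)$, by \cite{os}. Given a crossing $e$ and $N\ge1$, let $D(e,N)$ be the alternating diagram in which $e$ is replaced by a \emph{coherent twist region} of length $N$. This is a row of $N$ crossings formed by two strands that run in the same direction. Let $D_e=D(e,0)$ be the oriented smoothing. Our first result says that middle differences determine all the others, with positive signs.

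\begin{theorem}\label{thm:middle}
Let $D$ be a connected alternating diagram and let $1\le k\le d/2$. Choose connected diagrams $D=D_0,D_1,\ldots,D_{d-2k}$ so that $D_{i+1}$ is the oriented smoothing of $D_i$ at a crossing $e_i$. Then
\[g_k(D)=m(D_{d-2k})+\sum_{i=0}^{d-2k-1}m\bigl(D_i(e_i,\,d-2k-i+1)\bigr).\]
\end{theorem}

Such a sequence always exists, since $d$ is the first Betti number of the Seifert graph and smoothing deletes an edge of that graph.

\begin{corollary}\label{cor:equiv}
The following statements about connected alternating diagrams are equivalent.
\begin{enumerate}
\item $m(D)\ge0$ whenever $d$ is even and positive.
\item Every diagram is unimodal.
\item $g_k(D)\ge g_k(D_e)$ whenever $D_e$ is connected and $1\le k\le d/2$.
\end{enumerate}
If they hold, and if $m(D)>0$ whenever $\sigma=0$ and $d>0$, then every diagram satisfies $g_k>0$ for $1\le k\le(d-|\sigma|)/2$.
\end{corollary}

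The same is true within any class of diagrams that is closed under lengthening and smoothing crossings, for example the closed alternating braids on a given number of strands. Links of several components have to be allowed in (1), even if one only cares about knots in (2).

Our second result establishes the middle inequality in a new case. Label each region of $D$ by the winding number of $D$ around it. The four corners of a crossing then carry labels $h-1,h,h+1,h$, and we say that the crossing lies in \emph{layer} $h$. In particular, crossings in the same component of the complement of the Seifert circles lie in the same layer.

\begin{theorem}\label{thm:two}
Let the connected alternating diagram $D$ contain two disjoint coherent twist regions, of lengths $M,N\ge1$, in the same layer.
\begin{enumerate}
\item[(a)] The sequence $a_k$ is concave on the range $d-M-N<k<M+N$. In particular, $m(D)\ge0$ if $d>0$ is even and $M+N\ge d/2+2$.
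\item[(b)] If $2M+N\ge d+2$, then $D$ is trapezoidal.
\end{enumerate}
\end{theorem}

Nothing is assumed about the rest of the diagram. We stress that these results fall short of Fox's conjecture. We do not prove statement (1) of Corollary \ref{cor:equiv} in general, and we do not know whether it implies the strictness that separates trapezoidal from unimodal.

The conjecture is known for two-bridge links \cite{hartley}, alternating arborescent links \cite{mur85}, and knots of genus at most four \cite{sto}. Hafner, M\'esz\'aros and Vidinas \cite{hmv} proved it for special alternating links, using Crowell's arborescences and Lorentzian polynomials; see also \cite{kmp,gy1}. It also holds for Murasugi sums of special alternating links in which all lengths are at most two \cite{ajk,msv,cfhkt}, and for closed alternating three-braids \cite{sta}. A recent survey is in \cite{cfhkt}.

The closest result to Theorem \ref{thm:two} is due to Azarpendar, Juh\'asz and K\'alm\'an \cite{ajk}, who treat diagrams with one coherent twist region of length at least about $d/2$. The idea of studying a long twist region through the skein relation is theirs. With two twist regions, the middle coefficients are no longer constant, and a new inequality is needed. We obtain it from the Alexandrov--Fenchel inequality. Mixed volumes and multidegrees were applied to the special alternating case by Gao and Yuan \cite{gy2} and by Setiabrata \cite{set}, and Section \ref{sec:mv} is in the spirit of these papers, of \cite{hmv}, and of Postnikov's work on sums of simplices \cite{post}.

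Sections \ref{sec:mv} and \ref{sec:alt} collect what we need about arborescences and about twisting. The theorems are proved in Section \ref{sec:main}, and Section \ref{sec:ex} illustrates both of them.

\section{Arborescences and mixed volumes}\label{sec:mv}

Let $\Gamma$ be a directed graph with vertex set $V$ and a root $r\in V$. An \emph{arborescence} is a set $T$ of edges that contains no directed cycle, has exactly one edge leaving each vertex other than $r$, and has no edge leaving $r$.

\begin{lemma}\label{lem:moves}
Any two arborescences are joined by a sequence of arborescences in which each step changes the outgoing edge at a single vertex.
\end{lemma}

\begin{proof}
Given $T\ne T'$, take a vertex $v$ at which they differ and which is as close to $r$ in $T'$ as possible. After its first edge, the path from $v$ to $r$ in $T'$ also belongs to $T$. Hence giving $v$ its edge from $T'$ turns $T$ into an arborescence that differs from $T'$ at fewer vertices.
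\end{proof}

Suppose now that the edge set $E$ is partitioned into non-empty \emph{color classes} $E_1,\ldots,E_p$. Assume that each class is \emph{balanced}, meaning that at every vertex it has as many incoming as outgoing edges. Put
\[F_\Gamma=\sum_T\prod_j x_j^{|T\cap E_j|},\]
where $T$ runs over all arborescences. The weighted Laplacian has zero row and column sums, so all its cofactors agree. By the matrix-tree theorem, $F_\Gamma$ is independent of the root. It vanishes exactly when $\Gamma$ is disconnected.

Let $\Gamma$ be connected, and let $Z\subset\R^E$ be its space of circulations. The indicator vectors $\mathbf 1_j$ of the color classes lie in $Z$. Let $U$ be the quotient of $Z$ by their span, with the lattice induced by the integer circulations, and let $\delta=\dim U$. Fix an edge $e_j\in E_j$ for each $j$. For $e\in E_j$ the functional $u\mapsto u(e)-u(e_j)$ is well defined on $U$. Let $K_j\subset U^*$ be the convex hull of these functionals. We measure volume in $U^*$ by the dual lattice and normalize mixed volumes by
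\[\operatorname{Vol}\Bigl(\sum_j\lambda_jK_j\Bigr)=\sum_{\mu_1+\cdots+\mu_p=\delta}\MV(\mu)\prod_j\frac{\lambda_j^{\mu_j}}{\mu_j!}.\]

\begin{proposition}\label{pro:mv}
We have $F_\Gamma=\sum_\mu\MV(\mu)\prod_jx_j^{|E_j|-1-\mu_j}$.
\end{proposition}

\begin{proof}
We use a coherent mixed subdivision, as in \cite{hs}. Choose $z^0\in\R^E$ with net outflow $1$ at every vertex other than $r$. Lift the point of $K_j$ indexed by $e$ to height $z^0(e)$. The lower faces of the lifted Minkowski sum project to a subdivision of $\sum\lambda_jK_j$. The cell selected by $u\in Z$ is $\sum\lambda_jK_j'$, where $K_j'$ is spanned by the edges of $E_j$ on which $z=z^0+u$ is smallest. After adding multiples of the $\mathbf 1_j$ to $u$, we may assume that each of these minima is $0$.

The cell has full dimension if and only if no non-zero circulation vanishes on all the zeros of $z$, that is, if and only if the support of $z$ is a forest. Since $z\ge0$ has net outflow $1$ at each non-root vertex, every such vertex has an outgoing edge in the support. So a support that is a forest is an arborescence.

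Conversely, an arborescence $T$ is the support of a unique $z\ge0$ with the prescribed outflows. It misses an edge of every class, because each class contains a directed cycle. Thus the cells of full dimension correspond bijectively to the arborescences.

The coordinates $u(e)$ with $e\notin T$ identify the integer circulations with $\mathbf Z^{E\setminus T}$. Hence the $K_j'$ are simplices of dimensions $\mu_j=|E_j\setminus T|-1$, and the edges at one chosen vertex of each together form a basis of the lattice in $U^*$. The cell of $T$ therefore has volume $\prod\lambda_j^{\mu_j}/\mu_j!$. Summing over $T$ gives the claim.
\end{proof}

We will use two classical facts, both valid for convex bodies of any dimension; see \cite[Sections 7.3 and 5.1]{schneider}.
\begin{itemize}
\item[(AF)] If two of the $\mu_j$ vary with constant sum and the others are fixed, then the numbers $\MV(\mu)$ form a log-concave sequence. This is the Alexandrov--Fenchel inequality.
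\item[(P)] $\MV(\mu)>0$ if and only if $\sum_{j\in S}\mu_j\le\dim\sum_{j\in S}K_j$ for every set $S$ of colors.
\end{itemize}

\section{Twisting an alternating diagram}\label{sec:alt}

Let $D$ be an alternating diagram. Direct each of its edges from the end where it passes under to the end where it passes over. The \emph{level} of an edge is the winding number of the region on its left, with respect to the orientation of the link. The level is constant along each Seifert circle.

At a crossing in layer $h$, the two Seifert arcs have levels $h$ and $h+1$. Each of them consists of one half of the under-strand and one half of the over-strand, hence of one outgoing and one incoming edge. So the levels are balanced color classes.

To avoid degenerate cases, we subdivide every edge of $D$ by a \emph{marked point}, and we keep these points when crossings are twisted or smoothed. Call the resulting colored digraph $\Gamma_D$, and write $F_D$ for its polynomial, in which $x_h$ is the variable of level $h$. The marked points only contribute a monomial factor.

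Crowell \cite{crowell} showed that, for connected $D$, the polynomial $\Delta_L(-t)$ is up to a unit the weighted count of arborescences of the directed diagram. Here the edge leaving a crossing on the left of the over-strand has weight $t$, and the edge leaving on the right has weight $1$. The first of these edges has level one higher than the second. Consequently,
\begin{equation}\label{eq:crowell}
A_D(t)\ \text{ equals }\ F_D\big|_{x_h=t^h}\ \text{ up to a power of }t.
\end{equation}
For disconnected $D$ we set $A_D=0$.

\begin{lemma}\label{lem:twist}
Let $x$ and $y$ be the variables of the two levels at a crossing $e$, in either order, and let $F_N=F_{D(e,N)}$. Then for $N\ge1$,
\[F_N=y^NF_0+(x^{N-1}+x^{N-2}y+\cdots+y^{N-1})\,G,\]
where $G=F_1-yF_0$ has non-negative coefficients. After the substitution $x_h=t^h$, the exponents that occur in $G$ are consecutive integers.
\end{lemma}

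\begin{proof}
The two edges of a bigon have opposite directions. So we may name the crossings of the twist region $v_1,\ldots,v_N$ in such a way that the Seifert arc of color $x$ runs from $v_1$ to $v_N$, while the arc of color $y$ runs from $v_N$ to $v_1$. Take as the root the marked point that precedes $v_1$ on the first arc.

An arborescence contains no bigon. Hence, for some $0\le j\le N$, the vertices $v_1,\ldots,v_j$ use their edges of color $y$ and the remaining $v_i$ use their edges of color $x$. The only edge entering the twist region that an arborescence can use is the one of color $y$ into $v_N$.

If $j=N$, a path through that edge leaves along the arc of color $y$, just as in $D_e$. These arborescences contribute $y^NF_0$. If $j<N$, it leaves along the arc of color $x$. These contribute $y^jx^{N-j}G_0$, where $G_0$ counts the arborescences of the digraph obtained from $\Gamma_{D_e}$ by redirecting that edge accordingly. This proves the formula, with $G=xG_0$.

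The last claim follows from Lemma \ref{lem:moves}, because the levels of the edges leaving a vertex differ by at most one.
\end{proof}

We will often use the lemma in the form
\begin{equation}\label{eq:onetwist}
(x-y)F_N=x^N(F_1-yF_0)-y^N(F_1-xF_0),\qquad N\ge0.
\end{equation}

\begin{proposition}\label{pro:X}
Let $D$ be connected, with $d=d(D)$, and let $e$ be a crossing. Put $X=A_D-tA_{D_e}$ and $X'=A_D-A_{D_e}$. Then
\begin{equation}\label{eq:X}
(1-t)A_{D(e,N)}=X-t^NX'\qquad(N\ge0).
\end{equation}
The coefficients of $X$ are non-negative and satisfy $X'_j=X_{d-j}$. The non-zero ones are $X_0,\ldots,X_q$ for some $q$.
\end{proposition}

\begin{proof}
Let $e$ lie in layer $h$, and let $\Phi_N$ be the specialization \eqref{eq:crowell} of $F_N$, multiplied by $t^{-hN}$. Lemma \ref{lem:twist}, used in both orders, gives
\[\Phi_N=t^N\Phi_0+(1+\cdots+t^{N-1})H=\Phi_0+(1+\cdots+t^{N-1})H',\]
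where $H$ and $H'$ have non-negative coefficients and do not depend on $N$.

We claim that all non-zero $\Phi_N$ have the same lowest exponent. This is clear if $\Phi_0=0$. Otherwise the exponents of $\Phi_0$ fill an interval $[\alpha,\alpha+d-1]$. Then $\Phi_N$ contains both $t^\alpha$ and $t^{\alpha+d+N-1}$. Its span is $d+N-1$, so its lowest exponent is $\alpha$.

Dividing by this common power of $t$ turns $\Phi_N$ into $A_{D(e,N)}$, and turns $H$ and $H'$ into $X$ and $X'$. Equation \eqref{eq:X} follows. The relation $X'_j=X_{d-j}$ comes from the symmetry of $A_D$ and $A_{D_e}$. The last claim follows from $X_0=a_0>0$ and Lemma \ref{lem:twist}.
\end{proof}

\section{The main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:middle}]
Let $e$ be a crossing for which $D_e$ is connected, and put $N=d-2k+1$. The diagram $D(e,N)$ has degree $2(d-k)$. By Proposition \ref{pro:X}, its middle difference is
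\[X_{d-k}-X'_{d-k-N}=X'_k-X'_{k-1}.\]
Since $X'=A_D-A_{D_e}$, this says that
\begin{equation}\label{eq:step}
g_k(D)-g_k(D_e)=m\bigl(D(e,\,d-2k+1)\bigr).
\end{equation}
Apply \eqref{eq:step} to each $D_i$ with $i<d-2k$, whose degree is $d-i$, and add the results. The last diagram has degree $2k$, so $g_k(D_{d-2k})=m(D_{d-2k})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
Statement (1) implies (2) by Theorem \ref{thm:middle}, and it implies (3) by \eqref{eq:step}. Conversely, (1) is the case $k=d/2$ of (2). It is also the case $k=d/2$ of (3), because a symmetric polynomial of degree $2k-1$ has $g_k=0$.

For the last claim, let $b_+$ and $b_-$ be the first Betti numbers of the subgraphs of the Seifert graph formed by the positive and by the negative crossings. Every cycle in the Seifert graph of an alternating diagram consists of crossings of one sign, so $d=b_++b_-$. Moreover $|\sigma|=|b_+-b_-|$, by \cite{traczyk}. Hence $(d-|\sigma|)/2=\min(b_+,b_-)$.

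If $1\le k\le\min(b_+,b_-)$, we can choose the smoothings in Theorem \ref{thm:middle} so that the last diagram has $b_+=b_-=k$. Its signature is zero, so its middle difference is positive. All other terms are non-negative.
\end{proof}

We turn to Theorem \ref{thm:two}. Let $e\ne f$ be crossings of a connected alternating diagram of degree $\rho$. Let $D(M,N)$ be the result of replacing $e$ and $f$ by coherent twist regions of lengths $M$ and $N$, and write $A_{MN}$ and $F_{MN}$ for its polynomials. Applying \eqref{eq:X} twice gives
\begin{equation}\label{eq:twotwist}
(1-t)^2A_{MN}=Q-t^NY-t^MY'+t^{M+N}Q',
\end{equation}
where
\begin{align*}
Q&=A_{11}-tA_{01}-tA_{10}+t^2A_{00},& Q'&=A_{11}-A_{01}-A_{10}+A_{00},\\
Y&=A_{11}-tA_{01}-A_{10}+tA_{00},& Y'&=A_{11}-A_{01}-tA_{10}+tA_{00}.
\end{align*}
These four polynomials have degree at most $\rho$, and $Y'_j=Y_{\rho-j}$. The polynomial $Q$ may have negative coefficients, as we will see in Section \ref{sec:ex}. The key point is that $Y$ does not.

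\begin{proposition}\label{pro:Y}
If $e$ and $f$ lie in the same layer, then $Y$ and $Y'$ have non-negative coefficients.
\end{proposition}

The idea is to make both twist regions very long. The coefficients of $Y$ then become second differences of a log-concave sequence of integers. These integers are large while their first differences stay bounded, and this forces the sequence to be concave.

\begin{proof}
Let the common layer be $h$, and put $x=x_h$ and $y=x_{h+1}$. For $a,b\in\{x,y\}$ let
\[W_{ab}=F_{11}-aF_{01}-bF_{10}+abF_{00}.\]
Applying \eqref{eq:onetwist} at both crossings, we get
\[(x-y)^2F_{MN}=x^{M+N}W_{yy}-x^My^NW_{yx}-y^Mx^NW_{xy}+y^{M+N}W_{xx}.\]
By the proof of Proposition \ref{pro:X}, the specialization \eqref{eq:crowell} takes $W_{yx}$ to a power of $t$ times $Y$. It therefore suffices to show that $W_{yx}$ has non-negative coefficients.

\emph{A log-concave sequence:} Fix a monomial in the variables other than $x$ and $y$. Take its coefficient in the last identity, and set $x=1$, $y=t$ and $M=2N$. All our polynomials are homogeneous, so setting $x=1$ loses no information. We obtain
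\begin{equation}\label{eq:slice}
(1-t)^2\sum_kc_kt^k=w_{yy}-t^Nw_{yx}-t^{2N}w_{xy}+t^{3N}w_{xx}.
\end{equation}
The $w_{ab}$ are integer polynomials that do not depend on $N$. Let $R$ bound their degrees. They all take the same value $\tau$ at $t=1$. The $c_k$ are non-negative integers, and they form a log-concave sequence by Proposition \ref{pro:mv} and (AF). From now on $N$ is large, and $O(1)$ refers to bounds independent of $N$.

The first differences $c_k-c_{k-1}$ are partial sums of the coefficients on the right of \eqref{eq:slice}. So they are $O(1)$, and
\begin{equation}\label{eq:slopes}
c_k-c_{k-1}=\tau\quad(R\le k<N),\qquad c_k-c_{k-1}=0\quad(N+R\le k<2N).
\end{equation}
It follows that $c_k=\tau N+O(1)$ for $N-2\le k\le N+R$. In particular $\tau\ge0$. The coefficients of $-w_{yx}$ are the second differences $c_k-2c_{k-1}+c_{k-2}$ with $N\le k\le N+R$. We must show that none of these is positive.

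\emph{The case $\tau>0$:} The inequality $c_{k-1}^2\ge c_{k-2}c_k$ can be written as
\[c_{k-1}\,(c_k-2c_{k-1}+c_{k-2})\le(c_k-c_{k-1})(c_{k-1}-c_{k-2}).\]
The right side is $O(1)$, while $c_{k-1}$ tends to infinity with $N$. The second difference is thus an integer smaller than $1$, as required.

\emph{The case $\tau=0$:} We show that $w_{yx}=0$. This is clear if all $c_k$ vanish, so assume that they do not. We claim that $c_k>0$ whenever $k$ and $3N-k$ both exceed a constant independent of $N$.

Let $K_x$ and $K_y$ be the polytopes of the two colors in $\Gamma_{D(2N,N)}$. The twist regions contain $3N-2$ bigons. Each of them is a circulation with exactly one edge of color $x$ and one of color $y$. Choose the reference edges $e_j$ of Section \ref{sec:mv} outside the bigons. The functionals attached to the bigon edges of either color are then dual to these circulations, so
\[\dim K_x\ge3N-2\quad\text{and}\quad\dim K_y\ge3N-2.\]

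Both color classes have $3N+O(1)$ edges, and the others have $O(1)$ edges in total. By Proposition \ref{pro:mv}, we have $c_k=\MV(\mu)$ with $\mu_x=k+O(1)$ and $\mu_y=3N-k+O(1)$. The remaining $\mu_j$ are $O(1)$ and do not depend on $k$, and neither does $\mu_x+\mu_y$.

Now consider the inequalities in (P). If $S$ contains both of the two colors or neither, then the inequality does not involve $k$, and it holds because some $c_k$ is positive. If $S$ contains exactly one of them, then the inequality follows from the dimension bounds once $k$ and $3N-k$ are large enough. This proves the claim.

So the ratios $c_k/c_{k-1}$ are defined and non-increasing for $N-1\le k\le N+R$. By \eqref{eq:slopes}, the first and the last of them equal $1$. Hence they all do, and $w_{yx}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Write $D=D(M,N)$ as above, so that $\rho=d-M-N+2$. For $\rho<k<M+N$, neither $Q$ nor $t^{M+N}Q'$ contributes to the coefficient of $t^k$ in \eqref{eq:twotwist}. Thus
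\begin{equation}\label{eq:concave}
g_k-g_{k-1}=-Y_{k-N}-Y'_{k-M}\le0\qquad(\rho<k<M+N)
\end{equation}
by Proposition \ref{pro:Y}. This is the concavity in (a).

The sequence $g_k$ is therefore non-increasing on the interval $\rho\le k\le M+N-1$. That interval is preserved by $k\mapsto d+1-k$, and $g_{d+1-k}=-g_k$. It follows that
\begin{equation}\label{eq:upper}
g_k\ge0\qquad(\rho\le k\le d/2).
\end{equation}
The case $k=d/2$ completes the proof of (a).

The hypothesis of (b) says that $M\ge\rho$. Apply Proposition \ref{pro:X} to the crossing $e$ of $D(1,N)$. It gives $g_k=X_k-X'_{k-M}$ for all $k$. In particular $g_k=X_k\ge0$ for $k<\rho$. Together with \eqref{eq:upper}, this shows that $D$ is unimodal.

Finally, suppose that $g_k=0$ and $k+1\le d/2$. If $k\ge\rho$, then $g_{k+1}\le0$ by \eqref{eq:concave}. If $k<\rho$, then $X_k=0$, hence $X_{k+1}=0$, and $g_{k+1}=-X'_{k+1-M}\le0$. In both cases unimodality gives $g_{k+1}=0$.
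\end{proof}

Equation \eqref{eq:twotwist} holds for any two crossings, in the same layer or not. Given $0\le j\le\rho$, choose $M,N\ge1$ with $M+N>\rho$ and $M-N=2j-\rho$. The equality in \eqref{eq:concave}, taken at $k=d/2+1$, then reads
\[m\bigl(D(M,N)\bigr)=Y_j.\]
So Fox's conjecture implies the conclusion of Proposition \ref{pro:Y} for every pair of crossings. A single negative coefficient of $Y$, for two crossings in different layers, would give infinitely many counterexamples. We do not know whether this can happen.

\section{Two sample calculations}\label{sec:ex}

We list polynomials by their coefficients and name diagrams by braid words.

For Theorem \ref{thm:middle}, take the Borromean rings $D_0=(\sigma_1\sigma_2^{-1})^3$, with $A=(1,4,6,4,1)$, and let $k=1$. Smoothing one $\sigma_1$ gives the Whitehead link $D_1=\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-2}$. Smoothing its last crossing gives the figure-eight knot $D_2=(\sigma_1\sigma_2^{-1})^2$. The three diagrams in the theorem are as follows.
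\[
\begin{array}{lll}
\text{diagram}&A&m\\[2pt]
(\sigma_1\sigma_2^{-1})^2\sigma_1^3\sigma_2^{-1}&(1,4,7,8,7,4,1)&1\\
\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-3}&(1,3,3,3,1)&0\\
(\sigma_1\sigma_2^{-1})^2&(1,3,1)&2
\end{array}
\]
Their middle differences add up to $3=g_1(D_0)$.

For Theorem \ref{thm:two}, take the closure of $(\sigma_1\sigma_2^{-1}\sigma_3)^3$, which is the knot $9_{40}$. It has $\rho=6$ and is built by two Murasugi sums of length three. Let $e$ and $f$ be two of the letters $\sigma_1$. Then
\begin{gather*}
A_{11}=(1,7,18,23,18,7,1),\\
A_{01}=A_{10}=(1,6,13,13,6,1),\qquad A_{00}=(1,4,6,4,1),
\end{gather*}
and so
\[Q=(1,5,7,1,-2,-1,0),\qquad Y=Y'=(0,1,3,3,3,1,0).\]
Here $d=M+N+4$, so part (b) applies as soon as one of the two twist regions has length at least $6$. For $M=N=6$ we have $d=16$, and \eqref{eq:twotwist} gives
\begin{align*}
(g_0,\ldots,g_8)&=(1,6,13,14,12,11,11,9,3),\\
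(a_0,\ldots,a_8)&=(1,7,20,34,46,57,68,77,80).
\end{align*}
The first six differences are the coefficients of $X$. The decrease of the last three is governed by $Y$, and $m=3=Y_3$.

\begin{thebibliography}{00}

\bibitem{ajk} S. Azarpendar, A. Juh\'asz, and T. K\'alm\'an, \textit{On Fox's trapezoidal conjecture}, arXiv:2406.08662.

\bibitem{cfhkt} D. Cimasoni, L. Ferretti, M. Harper, B.-M. Kohli, and G. Tahar, \textit{On the Fox, Stoimenow and Hirasawa--Murasugi conjectures}, arXiv:2612.39215.

\bibitem{crowell} R. Crowell, \textit{Genus of alternating link types}, Ann. of Math. 69 (1959), 258--275.

\bibitem{fox} R. H. Fox, \textit{Some problems in knot theory}, in Topology of 3-manifolds and related topics, Prentice-Hall, 1962, 168--176.

\bibitem{gy1} Y. Gao and T. Yuan, \textit{Trapezoidality of flat arrangement polynomials}, arXiv:2608.21855.

\bibitem{gy2} Y. Gao and T. Yuan, \textit{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.

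\bibitem{hmv} E. S. Hafner, K. M\'esz\'aros, and A. Vidinas, \textit{Log-concavity of the Alexander polynomial}, arXiv:2303.04733.

\bibitem{hartley} R. Hartley, \textit{On two-bridged knot polynomials}, J. Austral. Math. Soc. Ser. A 28 (1979), 241--249.

\bibitem{hm} M. Hirasawa and K. Murasugi, \textit{Various stabilities of the Alexander polynomials of knots and links}, arXiv:1307.1578.

\bibitem{hs} B. Huber and B. Sturmfels, \textit{A polyhedral method for solving sparse polynomial systems}, Math. Comp. 64 (1995), 1541--1555.

\bibitem{jkr} A. Juh\'asz, T. K\'alm\'an, and J. Rasmussen, \textit{Sutured Floer homology and hypergraphs}, arXiv:1112.2632.

\bibitem{kmp} T. K\'alm\'an, K. M\'esz\'aros, and A. Postnikov, \textit{Trapezodial property of the generalized Alexander polynomial}, arXiv:2504.20967.

\bibitem{msv} K. M\'esz\'aros, M. Sherman-Bennett, and A. Vidinas, \textit{A dimer view on Fox's trapezoidal conjecture}, arXiv:2512.02314.

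\bibitem{mur58} K. Murasugi, \textit{On the genus of the alternating knot I, II}, J. Math. Soc. Japan 10 (1958), 94--105 and 235--248.

\bibitem{mur85} K. Murasugi, \textit{On the Alexander polynomial of alternating algebraic knots}, J. Austral. Math. Soc. Ser. A 39 (1985), 317--333.

\bibitem{os} P. Ozsv\'ath and Z. Szab\'o, \textit{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003), 225--254.

\bibitem{post} A. Postnikov, \textit{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. 2009, no. 6, 1026--1106.

\bibitem{schneider} R. Schneider, \textit{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge Univ. Press, 2014.

\bibitem{set} L. Setiabrata, \textit{Generalized Alexander polynomials via Gr\"obner geometry}, arXiv:2611.39055.

\bibitem{sta} W. A. Stanggassinger, \textit{Fox's trapezoidal conjecture for alternating closed 3-braids}, arXiv:2612.47905.

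\bibitem{sto} A. Stoimenow, \textit{Diagram genus, generators, and applications}, CRC Press, 2016.

\bibitem{traczyk} P. Traczyk, \textit{A combinatorial formula for the signature of alternating diagrams}, Fund. Math. 184 (2004), 311--316.

\end{thebibliography}
\end{document}
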